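\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Large Steklov eigenvalues with fixed boundary]
{Large Steklov eigenvalues with fixed boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $(M,g)$ be a compact connected Riemannian manifold of dimension at
  least $3$ with $b\geq1$ boundary components. Colbois, El Soufi and
  Girouard showed that conformal deformations which fix the boundary can
  make the Steklov eigenvalue $\sigma_2$ arbitrarily large, and that
  deformations supported near the boundary suffice for $\sigma_{b+1}$. We
  deduce both statements from one elementary inequality, which compares
  the deformed manifold with an undeformed domain in its interior. The
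  proof uses only the variational characterisation of the eigenvalues and
  the fundamental theorem of calculus along normal geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension
$n+1\geq2$ with non-empty boundary $\Sigma$ and outward unit normal $\nu$.
A number $\sigma$ is a Steklov eigenvalue of $M$ if the problem
$$\Delta f=0\ \mbox{ in }M,\qquad \partial_\nu f=\sigma f\ \mbox{ on }\Sigma$$
has a non-zero solution. Counted with multiplicity, these numbers are
written $0=\sigma_1<\sigma_2\leq\cdots\nearrow\infty$. The surveys
\cite{gp,cggs} describe how they depend on the geometry of $M$.

\medskip
This note concerns the following question:
\smallskip

\emph{Can a conformal change of metric produce large Steklov eigenvalues
while leaving the metric on $\Sigma$ untouched?}

\smallskip
On a surface it cannot, because the Dirichlet energy is conformally
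invariant. In higher dimensions the answer was given by Colbois, El Soufi
and Girouard.

\begin{thm}[{\cite[Theorem 1.1]{ceg}}]\label{thm:main}
Suppose that $n+1\geq3$ and that $\Sigma$ has $b$ connected components.

\smallskip
\noindent (i) Given any neighbourhood $V$ of $\Sigma$, one can find a
family of metrics $g_\varepsilon$ conformal to $g$, equal to $g$ on
$\Sigma\cup(M\setminus V)$, with
$$\lim_{\varepsilon\to0}\sigma_{b+1}(M,g_\varepsilon)=+\infty.$$

\smallskip
\noindent (ii) One can find a family of metrics $g_\varepsilon$ conformal
to $g$, equal to $g$ on $\Sigma$, with
$$\lim_{\varepsilon\to0}\sigma_{2}(M,g_\varepsilon)=+\infty.$$
\end{thm}

Our purpose is to give a short proof of this theorem. Let $t$ be the
$g$-distance to $\Sigma$. The metrics constructed below equal $g$ on
$\{t\leq\varepsilon\}$, and in part (i) also on $\{t\geq4\varepsilon\}$. In
both parts the eigenvalue in question is at least $1/(8\varepsilon)$.

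\subsubsection*{Earlier proofs}
The proof in \cite{ceg} first assumes that $g$ is a product near $\Sigma$.
A test function is expanded in Laplace eigenfunctions of $\Sigma$, and each
coefficient is estimated by a dichotomy. Part (ii) requires a further case
analysis and a Poincar\'e-type lemma to link the boundary components. A
quasi-isometry argument then removes the product assumption. Cianci and
Girouard \cite{cg} localised the deformation in (ii) by the same method.
For warped products, Brisson, Colbois, Girouard, Gittins and
Lagac\'e-Taylor \cite{bcggl} recently obtained large eigenvalues with fixed
boundary by proving spectral convergence to models with constant warping
function.

\subsubsection*{Comparison with an inner domain}
We choose a domain $K$ whose boundary contains a parallel hypersurface
close to $\Sigma$. As soon as $j$ exceeds the number of components of $K$,
its Steklov eigenvalue $\sigma_j(K,g)$ is positive. \emph{No estimate of
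this eigenvalue is needed}, because the conformal factor is chosen after
$K$ and can be as large as we wish there. It remains only to cross the thin
collar between $\Sigma$ and $K$, which is a one-dimensional computation.
The two parts of Theorem \ref{thm:main} differ only in the choice of $K$.
None of the steps listed above is required. In exchange, the height of the
conformal factor is expressed through $\sigma_j(K,g)$, whereas in
\cite{ceg} it is an explicit power of $\varepsilon$.

The idea of a conformal factor that becomes very large just inside the
boundary is due to \cite{ceg}. The collar estimate \eqref{ineq:collar} is
the classical computation behind trace inequalities. Versions of it appear
in \cite{ceg}, for individual Fourier coefficients, and in
\cite[Section 2.4]{bcggl}. The closest result to our comparison inequality
(Proposition \ref{prop:comparison}) that we know of is due to Chakradhar,
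Colbois and Hassannezhad \cite[Theorem 1.1]{cch}. They use a trace
inequality to bound Steklov eigenvalues from below in terms of the
resistance of a collar and the Neumann eigenvalues of a connected domain
\emph{containing} that collar, all measured in the metric under study. Here
$K$ is \emph{disjoint} from the collar and both are measured in the
original metric, so the geometry of the deformed metric never has to be
examined. No result from these papers is used below.

\subsection{Plan of the paper}
Section \ref{section:variational} recalls the standard facts that we need.
In Section \ref{section:large} we prove the comparison inequality, deduce
Theorem \ref{thm:main}, and close with some remarks.

\section{Variational characterisation and Fermi coordinates}
\label{section:variational}

Let $N$ be a smooth compact Riemannian manifold, possibly disconnected,
each of whose components has non-empty boundary. It has smooth Steklov
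eigenfunctions $u_1,u_2,\dots$, with eigenvalues
$0=\sigma_1(N)\leq\sigma_2(N)\leq\cdots$, whose boundary values form an
orthonormal basis of $L^2(\partial N)$. The variational characterisation of
$\sigma_j(N)$ (see \cite[Section 2]{cggs}) consists of the following two
inequalities for $f\in C^\infty(N)$:
\begin{align}
  \int_N|df|^2&\leq\sigma_j(N)\int_{\partial N}f^2
  &&\mbox{if }f\in\operatorname{span}(u_1,\dots,u_j),\label{ineq:upper}\\
  \int_N|df|^2&\geq\sigma_j(N)\int_{\partial N}f^2
  &&\mbox{if }\int_{\partial N}fu_i=0\mbox{ for all }i<j.\label{ineq:lower}
\end{align}
By Green's formula, the eigenfunctions with eigenvalue $0$ are the locally
constant functions. Hence
\begin{equation}\label{eq:positive}
  \sigma_j(N)>0\quad\mbox{if $N$ has fewer than $j$ connected components.}
\end{equation}

From now on, norms and integrals refer to the original metric $g$. If $h>0$
is smooth on $M$ and $h=1$ on $\Sigma$, then $h^2g$ and $g$ induce the same
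measure on $\Sigma$, and the Dirichlet energy of $f$ for $h^2g$ is
$\int_Mh^{n-1}|df|^2$.

Fix $L>0$ so small that the normal exponential map identifies $\{t<L\}$
with $\Sigma\times[0,L)$. In these coordinates $g=g_t+dt^2$, where $g_t$ is
the metric induced on the parallel hypersurface
$\Sigma_t=\Sigma\times\{t\}$. In particular $|\partial_tf|\leq|df|$ and
$dv_g=dv_{g_t}\,dt$. By continuity, we may decrease $L$ so that
\begin{equation}\label{ineq:volume}
  dv_{g_0}\leq2\,dv_{g_t}\qquad\mbox{for }0\leq t<L.
\end{equation}

\section{Large eigenvalues from an inner domain}
\label{section:large}

Theorem \ref{thm:main} is a consequence of the next inequality.

\begin{prop}\label{prop:comparison}
Let $0<\delta<L$ and let $K\subset\{t\geq\delta\}$ be a smooth compact
domain, possibly disconnected, with $\Sigma_\delta\subset\partial K$. Let
$h\geq1$ be a smooth function on $M$ with $h=1$ on $\Sigma$. Then for each
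$j\geq1$,
$$\sigma_j(M,h^2g)\geq\frac m4,\qquad\mbox{where}\quad
m=\min\Bigl\{\frac1\delta,\ \sigma_j(K,g)\min_Kh^{n-1}\Bigr\}.$$
\end{prop}

\begin{proof}
Let $f\in C^\infty(M)$ and $x\in\Sigma$. Since
$f(x,0)=f(x,\delta)-\int_0^\delta\partial_tf(x,t)\,dt$, the Cauchy--Schwarz
inequality gives
$$f(x,0)^2\leq2f(x,\delta)^2+2\delta\int_0^\delta|df|^2(x,t)\,dt.$$
Integrating over $x\in\Sigma$ and using \eqref{ineq:volume}, we obtain
\begin{equation}\label{ineq:collar}
  \frac14\int_\Sigma f^2\leq
  \delta\int_{\{t<\delta\}}|df|^2+\int_{\Sigma_\delta}f^2.
\end{equation}

Now choose $f$ in the span of the first $j$ Steklov eigenfunctions of
$(M,h^2g)$, with $\int_\Sigma f^2=1$, and orthogonal in $L^2(\partial K)$
to the first $j-1$ Steklov eigenfunctions of $(K,g)$. This is possible
because we impose $j-1$ linear conditions on a space of dimension $j$.
Apply \eqref{ineq:upper} on $(M,h^2g)$, then \eqref{ineq:lower} on $(K,g)$,
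and finally \eqref{ineq:collar}. As $K$ and $\{t<\delta\}$ are disjoint and
$h\geq1$, this yields
\begin{align*}
  \sigma_j(M,h^2g)\geq\int_Mh^{n-1}|df|^2
  &\geq\int_{\{t<\delta\}}|df|^2
     +\bigl(\min_Kh^{n-1}\bigr)\,\sigma_j(K,g)\int_{\partial K}f^2\\
  &\geq m\left(\delta\int_{\{t<\delta\}}|df|^2
     +\int_{\Sigma_\delta}f^2\right)\geq\frac m4.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\varepsilon<L/4$. In part (i), take $\varepsilon$ small enough that
$\{t<4\varepsilon\}\subset V$. Define an index $j$, a compact domain $K$
and an open set $U\supset K$ by
\begin{align*}
  &\mbox{(i)}&&j=b+1,&&K=\{2\varepsilon\leq t\leq3\varepsilon\},
  &&U=\{\varepsilon<t<4\varepsilon\};\\
  &\mbox{(ii)}&&j=2,&&K=\{t\geq2\varepsilon\},&&U=\{t>\varepsilon\}.
\end{align*}
In case (i), $K=\Sigma\times[2\varepsilon,3\varepsilon]$ has $b$
components. In case (ii), $K$ is connected, being the image of $M$ under
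the retraction that sends $(x,t)$ to $(x,2\varepsilon)$ for
$t\leq2\varepsilon$. In both cases $\sigma_j(K,g)>0$ by
\eqref{eq:positive}.

Take a smooth function $\chi:M\to[0,1]$, supported in $U$ and equal to $1$
on $K$. Since $n-1\geq1$, we can define a smooth function
$h_\varepsilon\geq1$ by
\begin{equation}\label{eq:factor}
  h_\varepsilon^{\,n-1}=1+\frac{\chi}{2\varepsilon\,\sigma_j(K,g)}.
\end{equation}
The metric $g_\varepsilon=h_\varepsilon^2g$ equals $g$ outside $U$. It
therefore equals $g$ on $\Sigma$, and in case (i) also on $M\setminus V$.
Proposition \ref{prop:comparison} with $\delta=2\varepsilon$ gives
$$\sigma_j(M,g_\varepsilon)\geq\frac1{8\varepsilon},$$
which tends to $+\infty$ as $\varepsilon\to0$.
\end{proof}

The following remarks are not needed for Theorem \ref{thm:main}.

\begin{rem}
The order $1/\varepsilon$ cannot be improved among metrics that equal $g$
on $\{t\leq\varepsilon\}$. Indeed, let $\phi$ range over a fixed
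$j$-dimensional subspace of $C^\infty(\Sigma)$. For small $\varepsilon$,
the Lipschitz test functions $\phi(x)\max\{1-t/\varepsilon,0\}$ have
Rayleigh quotient at most $C/\varepsilon$ for every such metric, where $C$
depends only on $g$ and on the subspace.
\end{rem}

\begin{rem}
Let $\Omega\subset M$ be a smooth compact domain which is a neighbourhood
of $\Sigma$ and has $k$ components. For small $\varepsilon$, the domain
$K=\Omega\cap\{t\geq2\varepsilon\}$ is a retract of $\Omega$, so
$\sigma_{k+1}(K,g)>0$. Formula \eqref{eq:factor} with $j=k+1$ then gives
$\sigma_{k+1}(M,g_\varepsilon)\geq1/(8\varepsilon)$, and the deformation
can be supported in any prescribed open set containing $\Omega$. This is
the localisation found by Cianci and Girouard \cite[Theorem 1.4]{cg}.
\end{rem}

\begin{rem}
The argument also produces the warped metrics of \cite[Theorem 3.5]{ceg}.
Let $(F,g_F)$ be closed and connected, of dimension $n\geq3$, and let
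$M=F\times[-\ell,\ell]$ with $g=g_F+ds^2$. If $h=h(s)\geq1$ and
$h(\pm\ell)=1$, the Dirichlet energy for the metric $h^2g_F+ds^2$ is
$$\int_M\bigl(h^n(\partial_sf)^2+h^{n-2}|d_Ff|^2\bigr)
\geq\int_Mh^{n-2}|df|^2.$$
The proof of Proposition \ref{prop:comparison} thus applies to this metric,
with $h^{n-2}$ in place of $h^{n-1}$. Make the same replacement in
\eqref{eq:factor}, with $j$, $K$, $U$ as in case (ii) and $\chi=\chi(s)$.
Then $\sigma_2\geq1/(8\varepsilon)$, while the two boundary components
remain at distance $2\ell$.
\end{rem}

\end{document}
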